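\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Construction}[Theorem]{Construction}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oD}{\overline{D}}
\newcommand{\oT}{\overline{T}}
\newcommand{\oR}{\overline{R}}
\newcommand{\msh}{\mu\mathrm{sh}}
\newcommand{\Gr}{\operatorname{Mod}^{\mathrm{gr}}}
\DeclareMathOperator{\Coh}{Coh}
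\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}

\title{Mirror Symmetry for Truncated Cluster Varieties,\\ One Ray at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gammage and Le proved homological mirror symmetry for truncated cluster varieties using toric mirror symmetry, its functoriality, and Orlov's blowup formula. We give a short proof which needs none of these. The handles of the mirror are attached in different codirections of a flat torus, so no Reeb chord runs between them. This reduces the theorem to a fan with one ray, where it becomes a calculation with sheaves on the real line. The proof applies to all fans of rays, including stacky ones, in every dimension and over any field.

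\smallskip\noindent
\emph{2020 Mathematics Subject Classification:} 53D37; 13F60.
\end{abstract}

\section{Introduction}

A cluster variety is assembled from algebraic tori, following instructions encoded in a seed. Gross, Hacking and Keel \cite{GHK} found that, up to codimension~2, it can also be made in a single step. One takes a toric variety whose fan consists of rays, blows up a translated subtorus in each boundary divisor, and removes the strict transform of the boundary. Gammage and Le \cite{GL} call the result $U$ a \emph{truncated cluster variety}. Extending a two-dimensional construction of \cite{STW}, they build a Weinstein manifold $U^\vee$ by attaching handles to the cotangent bundle of a torus, and they prove that it is mirror to $U$.

The variety $U$ has an open cover with one chart for each ray, in which any two charts meet only in the dense torus. We observe that this cover is equally easy to see on the mirror. Once it is used, the mirror of the toric variety never has to be computed.

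\subsection{Main result and plan of the paper}

We give a new proof of the main result of \cite{GL}, which is Theorem~4.12 there.

\begin{Theorem*}
For every truncated cluster variety $U$ with mirror $U^\vee$, the dg categories $\Coh(U)$ and $\cW(U^\vee)$ are equivalent.
\end{Theorem*}

We start from the general description of wrapped Fukaya categories by microsheaves on the skeleton \cite{GPS3}. The proof then has two steps.
\begin{enumerate}
\item \emph{Different rays do not interact.} Geodesic flow on a flat torus preserves the covector, so cocores belonging to different rays are orthogonal (Lemma~\ref{lem:chords}). The category is therefore a fiber product of categories with one ray each (Theorem~\ref{thm:glue}).
\item \emph{One ray gives one chart.} Here the sheaves on the torus come from the real line, and are graded modules over a ring $R[x]$. The handles adjoin a variable $x'$ with $xx'=1+y^\chi$ (Propositions~\ref{prop:algebra} and~\ref{prop:oneray}).
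\end{enumerate}
Section~\ref{sec:B} describes the charts of $U$. Section~\ref{sec:background} states the microlocal results we cite, none of which concerns mirror symmetry. Section~\ref{sec:A} recalls $U^\vee$ and proves the theorem.

\subsection{Relation to \cite{GL} and other work}

The argument of \cite{GL} cuts $U^\vee$ into a toric mirror and the handles. It uses sectorial descent \cite{GPS2} and the cotangent bundle case of \cite{GPS3}. It then needs Kuwagaki's coherent-constructible correspondence for toric stacks \cite{Ku}, its compatibility with boundary divisors \cite{GS}, and a pushout formula deduced from Orlov's theorem \cite{Or}. We replace the first two inputs by the Weinstein case of \cite{GPS3}, and dispense with the other three. No result of \cite{GL} is used.

The algebra in step~2 has predecessors. The way the variable $x'$ arises is explained in \cite[Proposition~4.10]{STWZ} and \cite[Example~4.11]{GL}; see also \cite{Ga}. Our Proposition~\ref{prop:algebra} is an affine form of \cite[Theorem~4.13]{GL}, which we prove directly by a filtration. The category of arrows in that proof plays the part that the blowup plays in \cite{GL}.

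Nor is the idea of imitating a Zariski cover on the mirror new. It organizes Kuwagaki's proof \cite{Ku}, and Theorem~\ref{thm:glue} is an instance of the Mayer--Vietoris formalism of Rickard \cite{Ri} and Rouquier \cite{Ro}. Ruling out trajectories by means of a conserved quantity is familiar from Varolgunes's Mayer--Vietoris theorem \cite{Va}. Zariski descent in mirror symmetry is also the subject of the recent preprints \cite{Pa,Z}, which we have not compared with our argument in detail.

Two recent papers go beyond truncated varieties. Hlavinka \cite{Hl} treats a class which contains the truncated and the acyclic cluster varieties of really full rank quivers. She starts from the toric mirror, matches each handle attachment with the pushout of \cite{GL}, and records Zariski descent as a corollary. Hu and Shende \cite{HS} treat full rank sink-recurrent cluster varieties, using a descent theorem derived from spherical functors. Our point is that for truncated varieties descent can be seen at the outset, directly from the Reeb flow, and that it leaves very little to compute.

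\subsection{Further questions}

When the fan has cones of dimension at least~2, as in \cite{Hl}, the divisors belonging to different rays can meet, and orthogonality should fail. It would be interesting to know whether a suitable contact form still reduces mirror symmetry to the case of a single cone.

\subsection*{Notation}
\begin{itemize}
\item $N$ and $M$ are dual lattices of rank $n$. We put $T=M_\RR/M$, so that $T^*T=T\times N_\RR$.
\item $\psi_1,\dots,\psi_r\in N$ are distinct primitive vectors, with $r\geq1$. For each $i$ we fix an integer $d_i>0$ and put $\beta_i=d_i\psi_i$.
\item $\chi_i\in\psi_i^\perp\subset M$ is a primitive vector.
\item $k$ is a field, $R=k[M]$ has monomials $y^m$, and $\oT=\Spec R$.
\end{itemize}

\subsection*{Categorical conventions}

Categories are $k$-linear stable $\infty$-categories, or equivalently pretriangulated dg categories. Functors and limits are derived. As in \cite{GL}, $\cW$ is the wrapped Fukaya category completed under cones and summands. The categories $\Sh$, $\Loc$ and $\Mod$ carry no finiteness conditions. For a $\ZZ$-graded ring $A$ we write $\Gr(A)$ for the derived category of graded modules, and we call this grading the \emph{weight}.

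\section{Charts on a non-toric blowup}\label{sec:B}

\subsection{The Gross--Hacking--Keel construction}

\begin{Construction}
Let $\oX$ be the toric stack whose fan consists of the origin and the rays with chosen generators $\beta_1,\dots,\beta_r$. Its boundary $\oD$ is a disjoint union of divisors $\oD_i$. Put $H_i=\{\chi_i=-1\}\subset\oD_i$. The truncated cluster variety $U$ is the complement of the strict transform of $\oD$ in the blowup of $\oX$ along $\bigsqcup H_i$.
\end{Construction}

\begin{Remark}
These are the data of \cite[Section~4.2]{GL}. Primitivity of $\chi_i$ is required there in order to define $U^\vee$, since \cite[Construction~4.7]{GL} splits off the circle $\chi_i$ as a direct factor of a torus. We do not assume that the $\psi_i$ are linearly independent.
\end{Remark}

For each $i$, set
\[
f_i=1+y^{\chi_i},\qquad A_i=R[x],\qquad B_i=R[x,x']/(xx'-f_i).
\]
Give $y^m$, $x$, $x'$ the weights $-\beta_i(m)$, $1$, $-1$. Then $f_i$ has weight zero. The ring $B_i$ is smooth over $k$ because $\chi_i$ is primitive.

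\begin{Lemma}\label{lem:charts}
The stack $U$ is covered by the open substacks $U_i=[\Spec B_i/\Gm]$, and any two of them meet exactly in $\oT$. In $U_i$ this torus is the locus $x\neq0$, identified with the slice $x=1$.
\end{Lemma}

\begin{proof}
The chart of $\oX$ for the $i$th ray is $[\Spec A_i/\Gm]$. To see this, take a basis of $M$ on which $\psi_i$ has values $1,0,\dots,0$, and set the first coordinate $y_1$ equal to~$1$. This identifies the quotient with $[\mathbb{A}^1/\mu_{d_i}]\times\Gm^{n-1}$, and the character $m$ of $\oT$ with the invariant function $y^mx^{\beta_i(m)}$.

In this chart $\oD_i=\{x=0\}$ and $H_i=\{x=f_i=0\}$. The blowup is $\{xv=f_iu\}\subset\Spec A_i\times\mathbb{P}^1_{[u:v]}$, and the strict transform is $\{u=0\}$. Its complement is $\Spec B_i$, with $x'=v/u$. Finally, distinct charts of $\oX$ meet in $\oT$, which the blowup does not change.
\end{proof}

\begin{Example}
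If $n=2$ and $d_i=1$, the chart $U_i$ is the surface $xx'=1+y$ with $y\neq0$.
\end{Example}

\subsection{Modules on a chart}

We drop the index $i$, put $\oR=R/(f)$, and regard $R$ and $\oR$ as quotients of $A$ in which $x=0$.

\begin{Proposition}\label{prop:algebra}
The functor $\Phi(P)=\big(P,\ B/(x)\otimes_BP\big)$ is an equivalence
\[
\Gr(B)\ \longrightarrow\ \cF:=\Gr(A)\times_{\Gr(R)}\Gr(\oR).
\]
The fiber product is taken along $R\otimes_A-$ and restriction of scalars.
\end{Proposition}

\begin{proof}
We suppress shifts of weight, and compute $\Hom$ one weight at a time. Let $\cE$ be the category of $A$-linear arrows $(P\to P')$ with $P\in\Gr(A)$ and $P'\in\Gr(\oR)$. It is the derived category of the abelian category of such arrows between ordinary graded modules. The projective objects $E=(A\to\oR)$ and $E'=(0\to\oR)$ corepresent $P$ and $P'$.

The category $\cF$ is the full subcategory of $\cE$ on which $R\otimes_AP\to P'$ is an isomorphism. Equivalently, the total complex of $P\xrightarrow{x}P\to P'$ is acyclic. The object $K=(R\to\oR)$ has the resolution
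\[
0\longrightarrow E'\longrightarrow E\xrightarrow{\ x\ }E\longrightarrow K\longrightarrow0,
\]
so this total complex is $\Hom(K,(P\to P'))$. Thus $\Hom(K,-)$ vanishes on $\cF$.

The ring $B$ is free over $R$ on $1$ and the positive powers of $x$ and of $x'$. Since $f$ is not a zero divisor in $R$, neither is $x$ in $B$. Hence $R\otimes_AB=B/(x)=\oR[x']$, and $\Phi$ does take values in $\cF$. The object $\Phi(B)=(B\to\oR[x'])$ is the union of its subobjects
\[
E_a=\big(A+Rx'+\dots+Rx'^{\,a}\ \longrightarrow\ \oR+\oR x'+\dots+\oR x'^{\,a}\big),\qquad a\geq0.
\]
We have $E_0=E$. For $a\geq1$ we have $E_a/E_{a-1}\cong K$, because $x\cdot x'^{\,a}=fx'^{\,a-1}$. So for every $X=(P\to P')$ in $\cF$,
\[
\Hom(\Phi(B),X)=\varprojlim_a\Hom(E_a,X)=\Hom(E,X)=P.
\]
The functor $X\mapsto P$ on $\cF$ preserves colimits and detects zero objects. The weight shifts of $\Phi(B)$ are therefore compact generators of $\cF$. Taking $X=\Phi(B)$ shows that $\Phi$ is fully faithful on the weight shifts of $B$. Since $\Phi$ preserves colimits, it is an equivalence.
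\end{proof}

\section{Microlocal background}\label{sec:background}

\subsection{Microsheaves}

An exact symplectic manifold with a stable polarization carries a sheaf of categories $\msh$, whose sections are called microsheaves \cite{NS}. For a closed subset $\Lambda$, we write $\msh_\Lambda$ for the subsheaf of objects supported in $\Lambda$. We use two standard properties.

\begin{enumerate}
\item[(M1)] On a cotangent bundle $T^*V$ with its fiber polarization, $\msh$ is the usual microlocalization of sheaves on $V$. For $\Lambda$ closed and conic, the sections of $\msh_\Lambda$ over an open disk bundle form the category $\Sh_\Lambda(V)$ of sheaves with singular support in~$\Lambda$.

\item[(M2)] For a smooth conic Lagrangian $Q$, the sheaf $\msh_Q$ is a twist of $\Loc_Q$. The twist is pulled back along the Gauss map $Q\to\mathrm{U}/\mathrm{O}$, which compares $TQ$ with the polarization. It comes from a local system of categories on $\mathrm{U}/\mathrm{O}$ with fiber $\Mod(k)$, on which the generator of $\pi_1$ acts by the shift and the generator of $\pi_2=\ZZ/2$ acts by $-1$. See \cite[Part~10]{Gu}, \cite{NS} and \cite{CKNS}.

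For the positive conormal of $\{t=0\}\subset\RR\times S$, the Gauss map is constant. The resulting identification with $\Loc(S)$ is, up to shift, $F\mapsto\Gamma_{\{t\geq0\}}(F)|_{t=0}$.
\end{enumerate}
The stalk of one of these twisted local systems is called a \emph{microstalk}. A microsheaf vanishes on a connected $Q$ as soon as one of its microstalks there is zero.

\subsection{Wrapped Fukaya categories}

By a \emph{cocore} at a smooth Lagrangian point $p$ of the skeleton, we mean a conic Lagrangian plane which meets the skeleton only at $p$, and does so transversally.

\begin{Theorem}[{\cite[Theorem~1.4]{GPS3}}]\label{thm:GPS}
Let $X$ be a stably polarized real analytic Weinstein manifold with subanalytic skeleton $\LL$. Then $\cW(X)^{\mathrm{op}}$ is equivalent to the category of compact objects in the compactly generated category $\msh_\LL(\LL)$. A cocore at $p$ corresponds to an object corepresenting the microstalk at $p$.
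\end{Theorem}

The last sentence is stated in \cite{GPS3} for homological cocores. These include cocores in our sense, by the proofs of \cite[Theorems~1.13 and~1.14]{GPS2}.

We also recall from \cite[Section~3.4]{GPS1} that wrapped Floer cohomology is the direct limit $HW(C,C')=\varinjlim_tHF(\phi_tC,C')$. Here $\phi_t$ may be any Hamiltonian flow which agrees at infinity with the Reeb flow of a contact form.

\section{The mirror and its Fukaya category}\label{sec:A}

\subsection{Weinstein handles}

\begin{Construction}[{\cite[Section~4.1]{GL}}]\label{con:mirror}
Let $S_i$ be the kernel of $\beta_i\colon T\to\RR/\ZZ$. It has $d_i$ components. Fix a flat metric on $T$. The conormal $S_i\times\RR_{>0}\psi_i$ meets the unit cosphere bundle in a Legendrian copy of $S_i$. Write each component as $S^1\times T^{n-2}$, with the first factor in the direction $\chi_i$, and attach along it a handle with core $D^2\times T^{n-2}$. Doing this for all $i$ and completing gives $U^\vee$.
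\end{Construction}

We use the standard model $T^*\RR^2\times T^*T^{n-2}$ for the handle, with Liouville form $2p\,dq+q\,dp+\eta\,d\theta$. Its hypersurface $|q|=1$ is the $1$-jet space of $S^1\times T^{n-2}$. So is a neighborhood of the attaching Legendrian, in linear coordinates on $T^*T$. The gluing is thus real analytic, and the skeleton is the subanalytic set
\[
\LL=T\sqcup Q_1\sqcup\dots\sqcup Q_r.
\]
Here $Q_i$ is the union of the $d_i$ cores for the $i$th ray, each extended along the conormal down to $T$. It is a smooth Lagrangian and is open in $\LL$. In each handle, a cotangent fiber over a point of $\{0\}\times T^{n-2}$ is a cocore. We write $C_i$ for the sum of one such cocore from each of the $d_i$ handles.

\begin{Construction}\label{con:frame}
We polarize $U^\vee$ by the real span of a complex frame. On $T^*T$, take a translation-invariant frame of the cotangent fibers. Along a core $Q=D^2\times T^{n-2}$ we have $TU^\vee=TQ\otimes\mathbb{C}$. Near $\partial Q$, our frame differs by a constant matrix from the frame of $TQ$ given by polar coordinates on $D^2$ and angles on $T^{n-2}$. The polar frame differs from the Cartesian one by the rotation loop $\partial D^2\to\mathrm{SO}(2)$. This loop extends to a map $g\colon D^2\to\mathrm{SU}(2)$, and we use $g$ to extend the frame over the handle.
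\end{Construction}

The polarization is a trivial bundle, so $\cW(U^\vee)$ is the ordinary wrapped Fukaya category, with zero background class. Orientation data are left implicit in \cite{GL}. We will see that this choice produces the sign in the equation $\chi_i=-1$.

The next lemma is the geometric heart of the proof.

\begin{Lemma}\label{lem:chords}
For $i\neq j$ we have $HW(C_i,C_j)=0$.
\end{Lemma}

\begin{proof}
Choose disjoint open neighborhoods $O_i$ of the points $\psi_i/|\psi_i|$ in the unit sphere $S^{n-1}\subset N_\RR$. Attach the handles for the $i$th ray inside a compact subset of $T\times O_i$. The boundary of the resulting domain is then a disjoint union $Y_0\sqcup Y_1\sqcup\dots\sqcup Y_r$, where
\[
Y_0=T\times\Big(S^{n-1}\setminus\bigcup O_i\Big),
\]
and $Y_i$ is the open set obtained from $T\times O_i$ by surgery.

Near $Y_0$ the Reeb flow is the geodesic flow, which preserves the covector. So $Y_0$ is invariant. A trajectory which starts in $Y_i$ therefore never meets $Y_0$, and must stay in $Y_i$.

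Now wrap by a Hamiltonian which vanishes on the domain and depends only on the radial coordinate outside it. For all $t$, the Lagrangian $\phi_tC_i$ lies in the union of the handles for the $i$th ray and the cylinder $Y_i\times[1,\infty)$. It is disjoint from $C_j$, so every term of the direct limit is zero.
\end{proof}

\subsection{A single ray}

Put $\cC=\msh_\LL(\LL)$. Let $\cC_i\subset\cC$ be the full subcategory of objects supported on $T\cup Q_i$. Let $\cC_0$ be that of objects supported on $T$. By (M1) and monodromy,
\begin{equation}\label{eq:torus}
\cC_0=\Loc(T)=\Mod(R)=\QCoh(\oT).
\end{equation}

\begin{Proposition}\label{prop:oneray}
For each $i\geq1$ there is an equivalence $\cC_i\cong\QCoh(U_i)$. Together with \eqref{eq:torus}, it identifies the inclusion $\cC_0\subset\cC_i$ with pushforward along $\oT\subset U_i$.
\end{Proposition}

\begin{proof}
Drop the index from $Q_i$, $S_i$, $\beta_i$ and so on, and put $\Lambda=T\cup(S\times\RR_{>0}\psi)$. Cover $T\cup Q$ by $Q$ and by the part of $\Lambda$ in the open unit disk bundle. These open sets meet in a collar $S\times(0,1)$. The sheaf property, with (M1) and (M2), gives
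\begin{equation}\label{eq:cut}
\cC_i=\Sh_\Lambda(T)\times_{\Loc(S)}\msh_Q(Q).
\end{equation}
We identify the three terms.

\emph{The torus.} View a sheaf on $T$ as an $M$-equivariant sheaf on $M_\RR$. If its singular support lies in $\Lambda$, it is pulled back along $\beta\colon M_\RR\to\RR$ \cite[Proposition~5.4.5]{KS}, and this pullback is fully faithful. The singular support condition says that the sheaf $G$ on $\RR$ is constant on each interval $[j,j+1)$, $j\in\ZZ$. Such a sheaf is the same thing as its stalks $G_j$ together with the generization maps $x\colon G_j\to G_{j-1}$. Equivariance supplies compatible isomorphisms $y^m\colon G_j\to G_{j+\beta(m)}$. Placing $G_j$ in weight $-j$, we obtain
\[
\Sh_\Lambda(T)=\Gr(A).
\]

\emph{The collar.} Since $S=\beta^{-1}(\ZZ)/M$, the same convention gives $\Loc(S)=\Gr(R)$. By (M2), restriction to the collar records the complexes
\[
\Gamma_{\{t\geq j\}}(G)_j=\fib(x\colon G_j\to G_{j-1}).
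\]
This is the functor $R\otimes_A-$, up to shifts of degree and weight. These shifts do not affect the fiber product, since they lift to the third term, which we compute next.

\emph{The handles.} Each component of $S$ is aspherical with fundamental group $\psi^\perp$. The corresponding component of $Q$ is aspherical with fundamental group $\psi^\perp/\ZZ\chi$. So the restriction $\Loc(Q)\to\Loc(S)$ is restriction of scalars along $R\to R/(y^\chi-1)$.

It remains to account for the twist in (M2). By Construction~\ref{con:frame}, the Gauss map on each core factors through $D^2/\partial D^2$, where it is $g^{-1}\RR^2$ up to a constant. Its class in $\pi_2(\mathrm{U}/\mathrm{O})$ is nonzero, because its boundary in $\pi_1(\mathrm{O})$ is the rotation loop. Hence the trivializations of the twist over the disk and over the collar differ by the rank one local system with monodromy $-1$ along $\chi$ and $1$ along $T^{n-2}$. This replaces $y^\chi-1$ by $y^\chi+1=f$. Thus $\msh_Q(Q)=\Gr(\oR)$, mapping to $\Gr(R)$ by restriction of scalars.

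Now \eqref{eq:cut} is the fiber product of Proposition~\ref{prop:algebra}, so $\cC_i\cong\Gr(B)=\QCoh(U_i)$.

An object lies in $\cC_0$ exactly when it vanishes on $Q$, that is, when $x$ acts invertibly. These are the modules over $B[x^{-1}]=R[x^{\pm1}]$, or the sheaves pushed forward from $\oT$. For such an object, setting $x=1$ identifies all the $G_j$ with the sections of the local system over $M_\RR$, and $y^m$ acts on these by the deck transformation $m$. This is the identification \eqref{eq:torus}.
\end{proof}

\subsection{Homological mirror symmetry}

\begin{Theorem}\label{thm:main}
There is an equivalence of dg categories $\Coh(U)\cong\cW(U^\vee)$.
\end{Theorem}

To pass from one ray to many we need only the following formal statement.

\begin{Theorem}\label{thm:glue}
Let $\cC$ be a compactly generated stable category, and let $C_1,\dots,C_r$ be compact objects with $\Hom(C_i,C_j)=0$ for $i\neq j$. Put $\mu_j=\Hom(C_j,-)$. For $0\leq i\leq r$, let $\cC_i$ be the common kernel of the $\mu_j$ with $j\neq i$. Then the left adjoints $L_i$ of the inclusions $\cC_i\subset\cC$ induce an equivalence
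\[
L\colon\ \cC\longrightarrow\cC_1\times_{\cC_0}\cdots\times_{\cC_0}\cC_r.
\]
An object $F$ is compact if and only if every $L_iF$ is compact in $\cC_i$.
\end{Theorem}

\begin{proof}
By Bousfield localization \cite{Ne}, the adjoint $L_i$ exists, and the fiber of $F\to L_iF$ is built by shifts and colimits from the $C_j$ with $j\neq i$.

For $i\geq1$, call a morphism an \emph{$i$-equivalence} if both $\mu_i$ and $L_0$ send it to an isomorphism. Both functors preserve colimits and kill $C_j$ for $j\neq i$. So $F\to L_iF$ is an $i$-equivalence. An object killed by all the $\mu_j$ lies in $\cC_0$, where $L_0$ is the identity. This gives two criteria:
\begin{enumerate}
\item[(a)] a morphism in $\cC$ which is an $i$-equivalence for every $i$ is invertible;
\item[(b)] an $i$-equivalence between objects of $\cC_i$ is invertible.
\end{enumerate}

An object $F_\bullet$ of the fiber product is a family of morphisms $F_i\to F_0$, each inverted by $L_0$, with $F_i\in\cC_i$ and $F_0\in\cC_0$. The right adjoint of $L$ is
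\[
G(F_\bullet)=F_1\times_{F_0}\cdots\times_{F_0}F_r.
\]
The projection $G(F_\bullet)\to F_i$ has fiber $\bigoplus_{j\neq i}\fib(F_j\to F_0)$. The $j$th summand is killed by $L_0$, and it is killed by $\mu_i$ because it lies in $\cC_j$. So this projection is also an $i$-equivalence. Consider the composites
\[
F\longrightarrow GLF\longrightarrow L_iF
\qquad\text{and}\qquad
G(F_\bullet)\longrightarrow L_iG(F_\bullet)\longrightarrow F_i.
\]
By two-out-of-three, the unit $F\to GLF$ and the component $L_iG(F_\bullet)\to F_i$ of the counit are $i$-equivalences. The unit is then invertible by (a), and the counit by (b). Thus $L$ is an equivalence.

Each $L_i$ preserves compact objects, since the inclusion of $\cC_i$ preserves colimits. Conversely, $\Hom(F,-)$ is a finite limit of the functors $\Hom(L_iF,L_i-)$. So $F$ is compact if all the $L_iF$ are.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
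By Theorem~\ref{thm:GPS}, the $C_i$ give compact objects of $\cC=\msh_\LL(\LL)$, and $\mu_i$ is the sum of one microstalk on each component of $Q_i$. So $\mu_iF=0$ exactly when $F$ vanishes on $Q_i$. The categories $\cC_i$ of Theorem~\ref{thm:glue} are therefore those of Proposition~\ref{prop:oneray}. The orthogonality hypothesis is Lemma~\ref{lem:chords}.

Taking left adjoints in Proposition~\ref{prop:oneray} identifies $L_0\colon\cC_i\to\cC_0$ with restriction from $U_i$ to $\oT$. The identification \eqref{eq:torus} is the same for every $i$. Hence
\[
\cC\ \cong\ \QCoh(U_1)\times_{\QCoh(\oT)}\cdots\times_{\QCoh(\oT)}\QCoh(U_r)\ \cong\ \QCoh(U),
\]
where the second equivalence is Zariski descent for the cover in Lemma~\ref{lem:charts}.

By Theorem~\ref{thm:glue}, the compact objects are those which restrict to a perfect $B_i$-module on each chart. Since $B_i$ is smooth, they form $\Coh(U)$. Theorem~\ref{thm:GPS} now gives $\cW(U^\vee)^{\mathrm{op}}\cong\Coh(U)$. Finally, $\mathcal{H}om(-,\mathcal{O}_U)$ identifies $\Coh(U)$ with its opposite.
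\end{proof}

\begin{thebibliography}{99}\small

\bibitem{CKNS} C\^ot\'e L., Kuo C., Nadler D., Shende V., Perverse microsheaves, arXiv:2209.12998.

\bibitem{Ga} Gammage B., Local mirror symmetry via SYZ, arXiv:2105.12863.

\bibitem{GL} Gammage B., Le I., Mirror symmetry for truncated cluster varieties, \emph{SIGMA} \textbf{18} (2022), 055, arXiv:2103.12232.

\bibitem{GS} Gammage B., Shende V., Mirror symmetry for very affine hypersurfaces, \emph{Acta Math.} \textbf{229} (2022).

\bibitem{GPS1} Ganatra S., Pardon J., Shende V., Covariantly functorial wrapped Floer theory on Liouville sectors, \emph{Publ. Math. IH\'ES} \textbf{131} (2020).

\bibitem{GPS2} Ganatra S., Pardon J., Shende V., Sectorial descent for wrapped Fukaya categories, \emph{J. Amer. Math. Soc.} \textbf{37} (2024), 499--635, arXiv:1809.03427.

\bibitem{GPS3} Ganatra S., Pardon J., Shende V., Microlocal Morse theory of wrapped Fukaya categories, \emph{Ann. of Math.} \textbf{199} (2024), 943--1042, arXiv:1809.08807.

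\bibitem{GHK} Gross M., Hacking P., Keel S., Birational geometry of cluster algebras, \emph{Algebr. Geom.} \textbf{2} (2015).

\bibitem{Gu} Guillermou S., Sheaves and symplectic geometry of cotangent bundles, \emph{Ast\'erisque} \textbf{440} (2023).

\bibitem{Hl} Hlavinka J., Functorial homological mirror symmetry for acyclic cluster varieties, arXiv:2611.12751.

\bibitem{HS} Hu M., Shende V., On sinks and mirrors, arXiv:2611.11660.

\bibitem{KS} Kashiwara M., Schapira P., \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem{Ku} Kuwagaki T., The nonequivariant coherent-constructible correspondence for toric stacks, \emph{Duke Math. J.} \textbf{169} (2020), arXiv:1610.03214.

\bibitem{NS} Nadler D., Shende V., Sheaf quantization in Weinstein symplectic manifolds, arXiv:2007.10154.

\bibitem{Ne} Neeman A., The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{25} (1992).

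\bibitem{Or} Orlov D., Projective bundles, monoidal transformations, and derived categories of coherent sheaves, \emph{Izv. Ross. Akad. Nauk Ser. Mat.} \textbf{56} (1992).

\bibitem{Pa} Pascaleff J., Examples of homological mirror symmetry via Zariski descent, arXiv:2611.14310.

\bibitem{Ri} Rickard J., Idempotent modules in the stable category, \emph{J. London Math. Soc.} \textbf{56} (1997).

\bibitem{Ro} Rouquier R., Dimensions of triangulated categories, \emph{J. K-Theory} \textbf{1} (2008).

\bibitem{STW} Shende V., Treumann D., Williams H., On the combinatorics of exact Lagrangian surfaces, arXiv:1603.07449.

\bibitem{STWZ} Shende V., Treumann D., Williams H., Zaslow E., Cluster varieties from Legendrian knots, \emph{Duke Math. J.} \textbf{168} (2019).

\bibitem{Va} Varolgunes U., Mayer--Vietoris property for relative symplectic cohomology, \emph{Geom. Topol.} \textbf{25} (2021).

\bibitem{Z} Zariski descent via $A_\infty$-modules, with a view toward homological mirror symmetry, preprint, arXiv:2612.19327.

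\end{thebibliography}

\end{document}
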